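# Green noise synchronizes modulated time delay Lorenz networks: proofs and exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majhi, Bera, Banerjee and Ghosh observed numerically that common noise induces and enhances synchronization of Lorenz oscillators with a modulated delay. We prove both effects for their equations when the noise is green and its correlation time $1/\alpha$ is short. Noise of intensity $D$ then lowers the parameter $r$ to $r-D/(b\alpha)$. For every delay bound below $1/b$, a large enough ratio $D/\alpha$ synchronizes any number of uncoupled oscillators from an arbitrarily large ball of initial histories. The exact local threshold is $D/\alpha=b(r-1)$. For short delays and $1<b<4$, the exact boundary of uniform synchronization of $N$ oscillators, globally coupled with strength $k$, is $kN/\sigma+D/(b\alpha)=r-1$. The error decays exponentially, uniformly in $N$, for a time exponentially large in $\alpha$ and with exponentially small failure probability.

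## 1 Introduction

A random force can bring chaotic systems into step even when they do not interact. For the Lorenz system this was reported in [1], disputed in [2], and later supported by simulations with unbiased noise [3,4]. Subsequent work considered red and green noise [5] and systems with delay [6]. Proofs have been harder to obtain. The general theory of Flandoli, Gess and Scheutzow [7] leaves the Lorenz system as an open problem. The recent Lorenz synchronization theorem of Liu and Sun [8] concerns $r<1$, where the noise-free system already comes to rest.

Delay adds two difficulties. The phase space is infinite dimensional, and in the delayed Lorenz model of [9] the nonlinear terms no longer conserve energy. Majhi et al. [10] simulated this model with a modulated delay and common white, red or green noise. They found synchronization without coupling, and a reduced critical coupling in pairs and in globally coupled networks. We know of no proof of either effect for this model, and of no formula for its thresholds.

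Here we supply both for green noise with short correlation time. We keep the equations of [10], including the same additive noise in all three components. The mechanism is rectification. The fast fluctuations of $x$ and $y$ coincide, so they give the product $xy$ a positive mean. The product $x\,z(t-\tau)$ acquires no such mean, because the delay decorrelates its factors.

The closest earlier mechanism is that of Choe et al. [11]. They used formal averaging and simulation to show that fast parametric forcing, periodic or random, renormalizes the undelayed Lorenz system. Averaging for green noise goes back to Guz and Sviridov [12]. Vibrational stabilization [13], averaging for delay equations [14] and exponentially long residence near a stable averaged state [15] are also established ideas. The new results are synchronization from large sets of histories at a fixed modulated delay, the exact noise thresholds, and estimates independent of network size.

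Section 2 introduces the model and reduces it to a deterministic one. Section 3 proves noise-induced synchronization, and Sec. 4 determines the boundary of noise-enhanced synchronization. Section 5 gives the consequences for globally coupled networks. Section 6 summarizes the results and their limits.

## 2 Modulated time delay Lorenz system with green noise

Let $\sigma,b>0$ and $r>1$. The delay is a $C^1$ function satisfying
$$0<\tau_m\le\tau(t)\le h,\qquad |\dot\tau|\le\nu<1,\qquad bh<1 .$$
This includes all the modulated delays $\tau_0+a\sin\omega t$ in the chaotic examples of [10]. Write $\theta(t)=t-\tau(t)$ and $f^\tau(t)=f(\theta(t))$. For $i=1,\dots,N$ consider
$$
\begin{aligned}
\dot x_i&=\sigma(y_i-x_i)+\kappa(\bar x-x_i)+g,\\
\dot y_i&=rx_i-x_iz_i^\tau-y_i+g,\\
\dot z_i&=x_iy_i-bz_i^\tau+g .
\end{aligned}\tag{1}
$$
Here $\kappa\ge0$, and a bar denotes the mean $\bar x=\sum_j\pi_jx_j$ for a probability vector $\pi$. The three configurations of [10] are special cases:

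- uncoupled oscillators: $\kappa=0$;
- a unidirectionally coupled pair: $\pi=(1,0)$ and $\kappa=k$;
- global coupling: $\pi_j=1/N$ and $\kappa=kN$.

The green noise is switched on at time zero:
$$g=\dot U,\qquad dU=-\alpha U\,dt+\sqrt{2D}\,dW,\qquad U(t)=0\quad(t\le0),$$
where $W$ is a standard Brownian motion. With $w=-\sqrt{2D}\,\dot W$ this is the equation $\dot g=-\alpha g-\dot w$ of [10]. Put
$$q=D/\alpha,\qquad \rho=r-q/b,\qquad K=1+\kappa/\sigma .$$
We fix $q\geq 0$ and take $\alpha$ large. The covariance of $U$ satisfies
$$0\le \mathbb E\,U(t)U(s)\le qe^{-\alpha|t-s|},\qquad \mathbb E\,U(t)^2=q(1-e^{-2\alpha t})\quad(t\ge0).\tag{2}$$

Set $u_i=(X_i,Y_i,Z_i)=(x_i-U,\,y_i-U,\,z_i-U)$. The *averaged system* is
$$
\begin{aligned}
\dot X_i&=\sigma(Y_i-X_i)+\kappa(\bar X-X_i),\\
\dot Y_i&=(r-Z_i^\tau)X_i-Y_i,\\
\dot Z_i&=X_iY_i-bZ_i^\tau+q .
\end{aligned}\tag{3}
$$
After a shift of $Z_i$ by $q/b$, it is the noise-free network with $\rho$ in place of $r$. If $F_i$ denotes its right-hand side, then (1) is exactly
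$$\dot u_i=F_i+\sum_{l=1}^4\eta_l\,G_l(u_i,u_i^\tau),\tag{4}$$
where $(\eta_1,\dots,\eta_4)=(U,\,U^\tau,\,UU^\tau,\,U^2-q)$ and
$$G_1=(0,\,r-1-Z^\tau,\,X+Y),\quad G_2=(0,-X,-b),\quad G_3=(0,-1,0),\quad G_4=(0,0,1).$$
Both systems have unique global solutions. Indeed, on each step of length $\tau_m$ the $X,Y$ equations are linear with known coefficients, and $Z$ follows by integration.

For a solution of (3), the difference $(x,y,z)=u_i-u_j$ satisfies
$$\dot x=\sigma(y-Kx),\qquad \dot y=(r-Z_j^\tau)x-X_iz^\tau-y,\qquad \dot z=Y_jx+X_iy-bz^\tau .\tag{5}$$

Let $\|f\|_t=\sup_{[t-h,t]}|f|$. For networks we also take the maximum over nodes. The synchronization error is
$$\Delta(t)=\max_{i,j}\|u_i-u_j\|_t ,$$
and it is the same in the original variables.

For $P\in\mathbb R^3$, let $B(P,R)$ consist of the continuous initial histories in which each node stays within distance $R$ of $P$ and has total variation at most $R$. For large $R$, the ball $B(0,R)$ contains all segments of any given bounded noise-free orbit.

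**Definition.** For given $q$ and $\kappa$, the network *synchronizes on* $B$ if there are $C,\gamma,c,\alpha_0>0$, independent of $N$ and $\pi$, with the following property. For every $\alpha\ge\alpha_0$, outside an event of probability at most $e^{-c\alpha}$, all solutions of (1) starting in $B$ satisfy
$$\Delta(t)\le Ce^{-\gamma t}\Delta(0),\qquad 0\le t\le e^{c\alpha}.\tag{6}$$

Below, constants $C$ may change from line to line. They never depend on $\alpha$, $N$, $\pi$ or the starting time.

Call an interval $[n,n+1]$ *$\varepsilon$-good* if, for $l=1,\dots,4$,
$$\sup_{n\le t\le n+1}\Big|\int_n^t\eta_l\Big|\le\varepsilon,\qquad \int_n^{n+1}|\eta_l|\le2q+2 .$$

**Lemma 1.** *Given $q$ and $\varepsilon>0$, there is $c_1>0$ such that, for all large $\alpha$ and all $n\ge0$, the interval $[n,n+1]$ fails to be $\varepsilon$-good with probability at most $e^{-c_1\alpha}$.*

*Proof.* We may assume $q>0$. Split the interval into $m$ equal cells $I$, and let $S$ be one of $U$, $U^\tau$, $U+U^\tau$. By (2) and $\dot\theta\ge1-\nu$, the covariance kernel of $S$ has row integrals at most $\Lambda=8q/((1-\nu)\alpha)$. Its eigenvalues on $L^2(I)$ therefore satisfy $\lambda_k\le\Lambda$, and $\sum\lambda_k\le4q$.

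The variable $\int_IS$ is centered Gaussian with variance at most $\Lambda$. Also $Q=\int_IS^2$ has the law of $\sum\lambda_k\chi_k^2$ with independent standard Gaussians $\chi_k$. Since $-\frac12\ln(1-2v)-v\le2v^2$ for $|v|\le1/4$,
$$\ln\mathbb E\,e^{\pm s(Q-\mathbb EQ)}\le8q\Lambda s^2,\qquad 0\le s\le 1/(4\Lambda).$$
Apply Markov's inequality with $s$ a small multiple of $1/\Lambda$. For fixed $m$, outside an event of probability $Ce^{-c'\alpha}$, all the integrals $\int_IS$ and $\int_IS^2$ are within $m^{-2}$ of their means.

In that case $\int_IU^2$ and $\int_I(U^\tau)^2$ are at most $(q+1)/m$, so $\int_I|\eta_l|\le(2q+2)/m$. Each $\int_I\eta_l$ is within $2m^{-2}$ of its mean, using polarization for $\eta_3$. Bounding the means by (2) gives
$$\Big|\int_n^t\eta_l\Big|\le\frac{2q+4}{m}+\frac q{2\alpha}+qe^{-\alpha\tau_m}.$$
Choose $m$ large and then $\alpha$ large. ∎

Closeness to (3) would give only a small synchronization error. The next result transfers contraction as well.

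**Proposition 2.** *Let $B=B(P,R)$, and let $\mathcal T$ be a set of continuous histories. Suppose that the following hold with constants $M,T_0,d,\gamma_0>0$ independent of $N,\pi,t_0$.*

*(a) Every solution of (3) starting in $B$ at $t_0=0$, or in $\mathcal T$ at any $t_0\ge0$, is bounded by $M$. For $t\ge t_0+T_0$, every history within distance $d$ of its history at time $t$ lies in $\mathcal T$.*

*(b) Solutions of (3) starting in $\mathcal T$ satisfy $\Delta(t)\le Me^{-\gamma_0(t-t_0)}\Delta(t_0)$.*

*Then the network synchronizes on $B$. Under (a) alone, with probability and time horizon as in the Definition, $u$ stays within distance $d$ of the values taken by the solutions in (a).*

*Proof.* Fix an integer $T\ge T_0+2h$, with $Me^{-\gamma_0(T-h)}\le1/4$ if (b) holds, and put $t_n=nT$. Suppose all unit intervals under consideration are $\varepsilon$-good. For continuous $f$ of bounded variation on $[t_n,t_{n+1}]$, integration by parts gives
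$$\Big|\int_{t_n}^t\eta_lf\Big|\le T\varepsilon\,(\sup|f|+\operatorname{Var}f),\qquad t_n\le t\le t_{n+1}.\tag{7}$$

*Step 1: confinement.* Suppose that $|u|\le M+1$ up to $t_n$, and that the history at $t_n$ lies in $B$ if $n=0$ and in $\mathcal T$ otherwise. Its variation is at most $R$ in the first case. In the second it is at most $C$, by (4). Let $v$ solve (3) with this history.

While $|u-v|\le1$, equation (4) and the monotonicity of $\theta$ bound the variations of $u_i$ and $u_i^\tau$ on $[t_n,t]$ by $C$. The $G_l$ are affine, and $F$ is Lipschitz on bounded sets, uniformly in $N$ and $\pi$. Thus (7) gives
$$\|u-v\|_t\le C\varepsilon+C\int_{t_n}^t\|u-v\|_s\,ds .$$
By Gronwall's inequality, $|u-v|\le C\varepsilon<\min(1,d)$ on $[t_n,t_{n+1}]$ if $\varepsilon$ is small. By (a), the history of $u$ at $t_{n+1}$ lies in $\mathcal T$. This closes the induction.

*Step 2: contraction.* Let $\delta=u_i-u_j$ and $\Delta_n=\max\{\Delta(t_n),\Delta(t_n-h)\}$ for $n\geq1$. The function $\delta$ satisfies (5) plus the terms $\eta_l$ multiplied by fixed linear expressions in $\delta,\delta^\tau$. Hence
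$$|\dot\delta|\le C\Big(1+\sum_l|\eta_l|\Big)\|\delta\|_t .$$
It follows that $\Delta(t)\le C\Delta(t_n)$ on $[t_n,t_{n+1}]$. For $n\ge1$ it also follows that the supremum and variation of $\delta$ on $[t_n-h,t_{n+1}]$ are at most $C\Delta_n$.

Subtract the equation for $v_i-v_j$. By Step 1, the coefficients of (5) along $u$ and $v$ differ by at most $C\varepsilon$. By (7), the noise terms have integrals at most $C\varepsilon\Delta_n$. Gronwall's inequality gives $|\delta-(v_i-v_j)|\le C\varepsilon\Delta_n$. With (b), this yields
$$\Delta_{n+1}\le(1/4+C\varepsilon)\Delta_n\le\Delta_n/2$$
for small $\varepsilon$, which is exponential decay.

Finally fix such an $\varepsilon$ and take $c=c_1/3$. By Lemma 1, for large $\alpha$, all unit intervals up to time $e^{c\alpha}+T$ are good with probability at least $1-e^{-c\alpha}$. ∎

We also need a standard linear estimate.

**Lemma 3.** *There are $C,\gamma>0$ such that every solution of $\dot f=-bf^\tau+p(t)$, $t\ge t_0$, satisfies*
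$$|f(t)|\le Ce^{-\gamma(t-t_0)}\|f\|_{t_0}+C\int_{t_0}^te^{-\gamma(t-s)}|p(s)|\,ds .$$

*Proof.* For $p=0$ and $t\ge t_0+h$,
$$|\dot f+bf|=b|f-f^\tau|\le b^2h\sup_{[t-2h,t]}|f| .$$
Halanay's inequality [16] states that $D^+|f|\le-a_1|f|+a_2\sup_{[t-2h,t]}|f|$ with $a_1>a_2\ge0$ implies exponential decay, at a rate depending only on $a_1,a_2,h$. It applies because $b^2h<b$. Variation of constants gives the general case. ∎

We shall also use linearized stability. If a linear delay system is exponentially stable uniformly in $t_0$, this property survives perturbations bounded by a small multiple of the history norm. This follows from variation of constants and Gronwall's inequality.

## 3 Noise-induced synchronization

Put $q_c=b(r-1)$ and $P_q=(0,0,q/b)$. The case $\kappa=0$ of the next theorem is synchronization by noise alone.

**Theorem 1.** *Fix $\kappa\ge0$.*

*(i) For every $q>q_c$ there is $R>0$ such that the network synchronizes on $B(P_q,R)$.*

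*(ii) For every $R>0$ there is $q_0$ such that, for each $q\ge q_0$, the network synchronizes on $B(0,R)$.*

*(iii) If $\kappa/\sigma+q/b<r-1$, the network does not synchronize on any ball centered on the $z$ axis. This remains true if the constants may depend on $N\ge2$ and $\pi$.*

*(iv) Let $\kappa=0$, and let $q<q_c$ be sufficiently close to $q_c$. There are two balls of histories and $c>0$ such that, for large $\alpha$, oscillators started one in each ball satisfy*
$$|x_1(t)-x_2(t)|\ge\sqrt{q_c-q},\qquad 0\le t\le e^{c\alpha},$$
*with probability at least $1-e^{-c\alpha}$.*

The parameters used for synchronization in [10] are $\sigma=10$, $r=20$, $b=8/3$ and $h=0.021$. They give $bh=0.056$, so the theorem applies, with $q_c=152/3$.

*Proof of (i).* Here $\rho<1\le K$. Linearize (3) at $P_q$. The means $(\bar X,\bar Y)$ and the deviations $(X_i-\bar X,Y_i-\bar Y)$ are governed by
$$\begin{pmatrix}-\sigma&\sigma\\ \rho&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-\sigma K&\sigma\\ \rho&-1\end{pmatrix},$$
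respectively. Both matrices have negative trace and positive determinant. The $Z$ equations are stable by Lemma 3. Thus $P_q$ is exponentially stable in the maximum norm, uniformly in $N,\pi,t_0$.

Let $\mathcal T$ be a small ball about $P_q$ in the supremum norm, and choose $R$ so that $B(P_q,R)\subset\mathcal T$. Then (a) holds. Along solutions from $\mathcal T$, system (5) is a small perturbation of its stable form at $P_q$, so (b) holds. Apply Proposition 2. ∎

*Proof of (ii).* Take $q>q_c$ and $\mathcal T$ as above. It suffices to show that, for large $q$, solutions of (3) from $B(0,R)$ are uniformly bounded and converge uniformly to $P_q$. The idea is that $Z_i$ rises quickly and turns $(X_i,Y_i)$ into a fast damped oscillator.

Let $\dot H=1-bH^\tau$ for $t>0$, with $H=0$ on $[-h,0]$. Then $H(t)=t$ on $[0,\tau_m]$. While $0\le H\le2/b$ we have $|\dot H|\le1$, hence $|\dot H-(1-bH)|\le bh$. Therefore
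$$(1/b-h)(1-e^{-bt})\le H(t)\le(1/b+h)(1-e^{-bt}).\tag{8}$$
These bounds lie strictly between $0$ and $2/b$ for $t>0$, so they persist for all time. By Lemma 3, $H\to1/b$ and $\dot H\to0$ exponentially.

Define
$$\zeta_i=Z_i-qH,\qquad A=1+qH^\tau,\qquad E_i=X_i^2+\sigma Y_i^2/A .$$
Then
$$\dot\zeta_i=X_iY_i-b\zeta_i^\tau,\qquad \dot Y_i=-AX_i-Y_i+(r+1-\zeta_i^\tau)X_i .$$
The terms $\pm2\sigma X_iY_i$ cancel in $\dot E_i$. With $\mu=\min(1,\sigma)$ and $f_-=\max(-f,0)$, we obtain almost everywhere
$$\dot E_i\le(-2\mu+\psi)E_i+\kappa\big((\bar X)^2-X_i^2\big),\tag{9}$$
where
$$\psi=\sqrt{\sigma/A}\;\max_i|r+1-\zeta_i^\tau|+\frac{(\dot A)_-}{A}.$$

Let $L>R$, to be chosen below, and work on the maximal interval on which all $|\zeta_i|\le L$. In the following estimates the constants are independent of $L$ and $q$.

The times with $\theta(t)\le0$ form an interval of length at most $h$, on which $A=1$ and $|\zeta_i^\tau|\le R$. They contribute at most $C$ to $\int\psi$. At later times, substituting $s=\theta(t)$ gives
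$$\int\frac{(\dot A)_-}{A}\,dt\le\int_{\tau_m}^\infty\frac{(\dot H)_-}{H}\,ds\le C .$$
At those times (8) also gives $A\ge C^{-1}q\min(\theta(t),1)$. Since $s^{-1/2}$ is integrable at zero,
$$\int_s^t\psi\le C+C(1+L)q^{-1/2}(1+t-s)\le C+\mu(t-s)\tag{10}$$
once $q\ge q_0(L)$.

Average (9) with weights $\pi_i$. The coupling contribution is nonpositive by Jensen's inequality, so (10) gives $\bar E\le Ce^{-\mu t}$. Inserting $(\bar X)^2\le\bar E$ into (9), we find
$$X_i^2\le E_i\le C(1+\kappa t)e^{-\mu t}.\tag{11}$$

It remains to bound $\zeta_i$ without using $Y_i$, which may be of order $\sqrt q$. The classical Lorenz combination $v_i=\zeta_i-X_i^2/(2\sigma)$ eliminates $Y_i$:
$$\dot v_i=-bv_i^\tau+X_i^2-\frac\kappa\sigma X_i(\bar X-X_i)-\frac b{2\sigma}(X_i^\tau)^2 .$$
Lemma 3 and (11) give $|\zeta_i|\le C'e^{-\gamma't}$, with $C',\gamma'>0$ independent of $L$ and $q$.

Choose $L>\max(R,C')$, and then $q\ge q_0(L)$. The bound $L$ is never reached, so these estimates hold for all time. For fixed $q$ the function $A$ is bounded, so (11) also gives $Y_i\to0$. Thus $u_i\to P_q$ uniformly, as required. ∎

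*Proof of (iii).* The hypothesis says $\rho>K$. Suppose the network synchronizes on $B(P,R)$, with $P$ on the $z$ axis. For a fixed history and a fixed finite time interval, Lemma 1 and the estimate in Step 1 of Proposition 2 show that solutions of (4) converge in probability to those of (3) as $\alpha\to\infty$. Hence the decay estimate in (6) holds for (3) at all times.

Give node 1 the constant history $P+s(x_0,y_0,0)$ and all other nodes the constant history $P$. As $s\to0$, every node converges on bounded time intervals to $(0,0,Z(t))$, where $Z(t)\to q/b$ by Lemma 3. Divide (5) by $s$ and pass to the limit. It follows that every solution of the ordinary differential equation
$$\dot x=\sigma(y-Kx),\qquad \dot y=(r-Z^\tau)x-y$$
tends to zero.

However, $r-Z^\tau>K$ from some time on. A solution with $x,y>0$ at that time stays positive and satisfies
$$\frac d{dt}(x+\sigma y)=\sigma(r-Z^\tau-K)x>0 .$$
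This is a contradiction. ∎

*Proof of (iv).* A single averaged oscillator has the two equilibria $(X_*,X_*,r-1)$, where $X_*=\pm\epsilon$ and $\epsilon=\sqrt{q_c-q}$. We show that they are exponentially stable for small $\epsilon$. The linearization is
$$\dot x=\sigma(y-x),\qquad \dot y=x-y-X_*z^\tau,\qquad \dot z=X_*(x+y)-bz^\tau .$$
Put $s=(x+\sigma y)/(1+\sigma)$, $w=y-x$, $n=z-2X_*s/b$ and $\beta=2\sigma/(b(1+\sigma))$. Then
$$
\begin{aligned}
\dot s&=-\beta\epsilon^2s^\tau+O(\epsilon)\,n^\tau,\\
\dot w&=-(1+\sigma)w+O(\epsilon^2)\,s^\tau+O(\epsilon)\,n^\tau,\\
\dot n&=-bn^\tau+2X_*(s-s^\tau)+O(\epsilon)\,w+O(\epsilon)\,\dot s ,
\end{aligned}
$$
where the $O$ symbols stand for constant coefficients.

Let $[f]=\sup_{t_0+h\le t\le T}e^{\beta\epsilon^2(t-t_0)/2}|f(t)|$ and $Q=\epsilon^2[s]+\epsilon[n]$. Write $I$ for any multiple of the initial norm, with a factor that may depend on $\epsilon$ but not on $t_0$ or $T$. The solution on $[t_0-h,t_0+h]$ is bounded by $I$.

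The first two equations bound $[\dot s]$, $[s-s^\tau]$ and $[w]$ by $I+CQ$, with $C$ independent of small $\epsilon$. Lemma 3 then gives $[n]\le I+C\epsilon Q$. Writing $s^\tau=s-(s-s^\tau)$ in the first equation and integrating, we get
$$[s]\le I+C[s-s^\tau]+C[n]/\epsilon\le I+CQ .$$
Thus $Q\le I+C\epsilon^2Q$. For small $\epsilon$ this bounds $Q$ independently of $T$, which proves uniform exponential stability.

Apply the last assertion of Proposition 2 to a small ball about each equilibrium. The balls and $d$ can be chosen so that $|X_1-\epsilon|$ and $|X_2+\epsilon|$ remain at most $\epsilon/2$. Since $x_1-x_2=X_1-X_2$, the claim follows. ∎

## 4 Noise-enhanced synchronization

Noise below the threshold $q_c$ can still replace part of the coupling. For short delays, the obstruction in Theorem 1(iii) is the only one.

**Theorem 2.** *Let $1<b<4$ and $R>0$. There is $h_*=h_*(\sigma,r,b,R)>0$ such that the following holds whenever $h\le h_*$, $0\le q\le br$ and $\kappa\ge0$. The network synchronizes on $B(0,R)$ if*
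$$\frac\kappa\sigma+\frac qb>r-1,\tag{12}$$
*and it does not if the reverse strict inequality holds.*

The bound $h_*$ does not shrink as $(\kappa,q)$ approaches the critical line. The boundary is therefore exact at a fixed positive delay. For the unidirectionally coupled pair, the critical coupling is
$$k_c=\sigma\max\Big(r-1-\frac D{b\alpha},\,0\Big).$$

*Proof.* The negative assertion is Theorem 1(iii). For the positive one, we have $0\le\rho\le r$ and $K>\rho$, and we verify the hypotheses of Proposition 2. Every smallness condition imposed on $h$ will depend only on $\sigma,r,b,R$.

With $p_i=r-Z_i$, system (3) gives
$$\dot Y_i=X_ip_i^\tau-Y_i,\qquad \dot p_i=-X_iY_i-b(p_i^\tau-\rho).$$
Put $S_i=Y_i^2+p_i^2$.

*Step 1: a trapping set.* Choose $L\ge R+r$ with $b^2r^2/(4(b-1))\le L^2/8$. Let $\mathcal T$ consist of the histories with $|X_i|\le L$ and $\sqrt{S_i}\le L$ for all $i$. It contains $B(0,R)$.

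Start in $\mathcal T$ at time $t_0$, and put $t_1=t_0+h$. While all $|X_i|$ and $\sqrt{S_i}$ are at most $2L$, the derivatives of $Y_i,p_i$ are bounded independently of $\kappa$ and $q$. For small $h$, this gives $\sqrt{S_i}\le3L/2$ up to $t_1$. After $t_1$, again for small $h$,
$$
\begin{aligned}
\tfrac12\dot S_i&=-Y_i^2-bp_i(p_i-\rho)+(X_iY_i-bp_i)(p_i^\tau-p_i)\\
&\le-S_i+\frac{b^2\rho^2}{4(b-1)}+Ch\le-S_i+\frac{L^2}4 .
\end{aligned}
$$
The coupling cannot increase the largest $|X_i|$, so
$$D^+\max_i|X_i|\le\sigma\big(\max_i|Y_i|-\max_i|X_i|\big).$$
Consequently $|X_i|$ and $\sqrt{S_i}$ never exceed $3L/2$, and they are at most $3L/4$ after a uniform time. This proves (a).

*Step 2: a functional for differences.* Put
$$m=\max(\rho,1/2),\qquad K_*=\min(K,r+1),$$
so that $K_*>m$. For a solution of (5), set $V=mx^2/\sigma+y^2+z^2$. Then
$$\tfrac12\dot V=-mKx^2-y^2-bz^2+(m+p_j^\tau)xy+Y_jxz+(X_iy+bz)(z-z^\tau).$$

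Let $\Gamma=(m+p_j^\tau)^2+Y_j^2$. The $xy$ and $xz$ terms together are at most $\sqrt\Gamma\,|x|\sqrt{y^2+z^2}$. Their sum with $-mK_*x^2-y^2-z^2$ is therefore at most $\lambda V$, where $\lambda$ is the larger root of
$$(\lambda+\sigma K_*)(\lambda+1)=\sigma\Gamma/(4m).$$
Dropping $\lambda^2\ge0$ gives
$$\lambda\le\ell:=\beta(\Gamma-4mK_*),\qquad \beta=\frac\sigma{4m(1+\sigma K_*)} .$$
Here $\ell>-1$, and $\beta\ge\beta_0>0$ with $\beta_0$ depending only on $\sigma,r$. Thus
$$\dot V\le2\ell V-2(b-1)z^2+2(X_iy+bz)(z-z^\tau).$$

For $t\ge t_1$ define
$$I=\int_{t-h}^t\dot z(s)^2\,ds,\qquad J=\int_{t-h}^t(s-t+h)\,\dot z(s)^2\,ds .$$
Then $(z-z^\tau)^2\le hI$, $J\le hI$ and $\dot J=h\dot z^2-I$. Young's inequality and (5) give
$$
\begin{aligned}
2(X_iy+bz)(z-z^\tau)&\le4h(X_i^2y^2+b^2z^2)+I/2,\\
\dot z^2&\le4(Y_j^2x^2+X_i^2y^2+b^2z^2+b^2hI).
\end{aligned}
$$
Take $h$ so small that $4hb^2\le b-1$, $bh\le1/4$ and $h\le1/8$. In $\dot V+\dot J$, the explicit $z^2$ terms then have a nonpositive sum. The $I$ terms sum to at most $-I/4\le-2J\le2\ell J$. Since $x^2\le2\sigma V$, we conclude that
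$$\frac d{dt}(V+J)\le\big[2\ell+8h(X_i^2+\sigma Y_j^2)\big](V+J).\tag{13}$$

*Step 3: the time average of the rate.* The rate in (13) need not be negative at each instant. As in Leonov's method [17], we add a total derivative before estimating it. With $\zeta=\rho-p_j^\tau$,
$$\tfrac12\dot S_j=-Y_j^2+bp_j^\tau\zeta+\dot p_j(p_j-p_j^\tau).$$
It follows that
$$\Gamma+\frac2b\dot S_j=(m+\rho)^2-2(m-\rho)\zeta-3\zeta^2-\Big(\frac4b-1\Big)Y_j^2+\frac4b\,\dot p_j(p_j-p_j^\tau).\tag{14}$$
The first three terms sum to at most $2m^2+2\rho^2-2\zeta^2\le4m^2-2\zeta^2$.

Fix $t_2\ge t_1$. Integrals without limits will be over $[t_1,t_2]$. The Young and Cauchy–Schwarz inequalities give
$$|\dot p_j(p_j-p_j^\tau)|\le\frac h2\dot p_j^2+\frac12\int_{t-h}^t\dot p_j^2 .$$
Since $\dot p_j=-X_jY_j+b\zeta$ and $|X_j|\le2L$, this implies
$$\int|\dot p_j(p_j-p_j^\tau)|\le C+h\int\big(8L^2Y_j^2+2b^2\zeta^2\big).$$
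Put $s_0=(4/b-1)/2>0$. For small $h$, the negative terms of (14) absorb this error. As $S_j$ is bounded, we obtain
$$\int\Gamma\le4m^2(t_2-t_1)-s_0\int Y_j^2+C.\tag{15}$$

*Step 4: choice of the reference node.* For the given $t_2$, choose $j$ to maximize $\int Y_j^2$. The first equation of (3) implies
$$\frac d{dt}X_i^2\le\sigma Y_i^2+\kappa(\bar X)^2-(\sigma+\kappa)X_i^2 .$$
Integrate this at an index maximizing $\int X_i^2$, and use $(\bar X)^2\le\sum_l\pi_lX_l^2$. The result is
$$\max_i\int X_i^2\le\int Y_j^2+4L^2/\sigma .$$

By (15), the integral of the rate in (13) is therefore, for every $i$, at most
$$-8\beta m(K_*-m)(t_2-t_1)-\big[2\beta_0s_0-8h(1+\sigma)\big]\int Y_j^2+C .$$
The square bracket is nonnegative for small $h$. Gronwall's inequality for (5) on $[t_0,t_1]$ gives $\Delta(t_1)\le C\Delta(t_0)$ and $(V+J)(t_1)\le C\Delta(t_0)^2$. Hence
$$\max_i|u_i(t_2)-u_j(t_2)|\le Ce^{-4\beta m(K_*-m)(t_2-t_0)}\Delta(t_0).$$
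The triangle inequality bounds every pair difference at time $t_2$. Since $t_2$ was arbitrary, (b) holds, and Proposition 2 completes the proof. ∎

## 5 Network of globally coupled oscillators

For the coupling $k\sum_j(x_j-x_i)$ of [10] we have $\kappa=kN$. Under the assumptions of Theorem 2, the critical coupling for every $N\ge2$ is
$$k_c(N)=\frac\sigma N\max\Big(r-1-\frac D{b\alpha},\,0\Big).\tag{16}$$
It decreases with both network size and noise intensity, which are the two trends seen in Figs. 6 and 7 of [10]. The quantity $\big(\sum_i(x_{i+1}-x_i)^2\big)^{1/2}$ averaged there is at most $\sqrt N\,\Delta(t)$. For fixed $kN$, the decay rate, the required $\alpha$ and the failure probability do not depend on $N$.

At the delay used in [10], Theorem 1 already proves enhancement. Without noise, synchronization on $B(0,R)$ requires $k\ge190/N$. For $q\ge q_0$, it holds with $k=0$.

The finite horizon in (6) can be removed by shortening the correlation time very slowly. Increasing separation of time scales is used in a related way for stochastic equations without delay in [18].

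**Corollary 3.** *Replace the noise parameters by $\alpha(t)=\alpha\,(1+\ln(1+t))$ and $D(t)=q\,\alpha(t)$. In each case where Theorem 1 or 2 asserts synchronization, the estimate (6) then holds for all $t\ge0$, with probability at least $1-e^{-c\alpha}$ for large $\alpha$.*

*Proof.* For $0\le s\le t$ the covariance is now
$$\mathbb E\,U(t)U(s)=q\Big(1-e^{-2\int_0^s\alpha(v)\,dv}\Big)e^{-\int_s^t\alpha(v)\,dv}.$$
On $[n-h,n+1]$, the covariance bound in (2) holds with $\alpha_n=\alpha(\max(n-h,0))$ in place of $\alpha$. Also $0\le q-\mathbb EU(t)^2\le qe^{-2\alpha t}$.

The proof of Lemma 1 therefore bounds the probability that $[n,n+1]$ is not good by $e^{-c_1\alpha_n}$. For $c_1\alpha\ge2$, these bounds have sum at most $Ce^{-c_1\alpha}$. When all intervals are good, the induction in Proposition 2 continues indefinitely. ∎

## 6 Summary

Fast green noise acts on the modulated time delay Lorenz network by lowering $r$ to $r-D/(b\alpha)$. We proved that it synchronizes uncoupled oscillators from arbitrarily large balls of histories whenever $bh<1$, and that the local threshold is exactly $D/\alpha=b(r-1)$. For short delays and $1<b<4$, we also found the exact boundary (12) of noise-enhanced synchronization. All estimates are uniform in network size.

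The results have the following limits:

- White and red noise are not covered, since their time integrals do not have bounded variance.
- We have not evaluated $\alpha_0$ or $h_*$. We make no claim for the value $\alpha=3$ simulated in [10]. Theorem 1 covers the delay used there, but Theorem 2 is not claimed to do so.
- The thresholds concern all histories in a ball. A threshold measured along typical trajectories may be lower.
- For constant $\alpha$ and $q>0$, we do not know whether synchronization persists beyond exponentially long times.

As noted in [10], green noise arises in a simple resistor–capacitor circuit. The predicted dependence on the single ratio $D/\alpha$ could therefore be tested in electronic Lorenz oscillators.
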